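\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\begin{document}

\def\ch{\{r_ir_j\}_{1\le i<j<\infty}}
\def\sn{\sum_{1\le i<j\le n}}
\def\E{{\mathbb E}}

\title{UNCONDITIONALITY OF RADEMACHER CHAOS IN SYMMETRIC SPACES:\\
A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Astashkin says that the system $\ch$ of products of Rademacher
functions is unconditional in a symmetric space $X$ exactly when it is
equivalent to the canonical basis of $l_2$, and exactly when $X$ contains the
separable part of the exponential Orlicz space. We give a short elementary
proof of the whole theorem. Unconditionality bounds the norm of a truncated
logarithm by a constant plus one half of the same norm, and the required
imbedding follows at once.
\end{abstract}

\section{Introduction}

This note returns to the papers \cite{A1,A2} of S.\,V.~Astashkin on Rademacher
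chaos in symmetric spaces. We begin by fixing the notation.

Let $r_k(t)={\rm sign}\,\sin 2^{k-1}\pi t$ $(k=1,2,\ldots)$ be the Rademacher
functions on $[0,1]$. The orthonormal system $\ch$ is the {\it Rademacher chaos
of order~$2$}. With this numbering $r_1=1$ a.e. However, if
$\varepsilon_1,\varepsilon_2,\ldots$ are independent symmetric signs, then
$(r_k)$ is distributed as $(\varepsilon_1\varepsilon_k)$, and so $(r_ir_j)$ is
distributed as $(\varepsilon_i\varepsilon_j)$. Only distributions matter below.
We may therefore assume that {\it all} the $r_k$ are independent symmetric
signs.

Write $\mu$ for Lebesgue measure and $x^*$ for the non-increasing
left-continuous rearrangement of $|x|$. The Orlicz space $L_M$, $M(u)=e^u-1$,
has the unit ball $\{x:\int_0^1e^{|x|}\,d\mu\le 2\}$. Let $H$ be the closure of
$L_\infty$ in $L_M$. The main result of \cite{A2}, which we prove again, is
this:
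\medskip

{\it For a symmetric space $X$, each of the following properties implies the
other two: the chaos is equivalent in $X$ to the canonical basis of $l_2$;
$H\subset X$; the chaos is an unconditional basic sequence in $X$.}
\medskip

The terms are understood as follows.
\medskip

{\bf Definition.} A nonzero Banach space $X$ of measurable functions on $[0,1]$
is a {\it symmetric space} (s.s.) if $y\in X$ and $x^*\le y^*$ imply $x\in X$
and $\|x\|_X\le\|y\|_X$.
\medskip

Every s.s. satisfies $L_\infty\subset X\subset L_1$ with continuous imbeddings
\cite[Theorem II.4.1]{KPS}. We normalize the norm by $\|1\|_X=1$. No
separability, Fatou property or interpolation property of $X$ is assumed.
\medskip

{\bf Definition.} Nonzero elements $x_1,x_2,\ldots$ of a Banach space form an
{\it unconditional basic sequence} if, for some $K$,
$$
\Big\|\sum_i\theta_ia_ix_i\Big\|\;\le\;K\,\Big\|\sum_i a_ix_i\Big\|
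\leqno{(1)}
$$
for all finitely supported real $(a_i)$ and all $\theta_i=\pm1$. (For the usual
equivalent definitions see \cite[Section 1.c]{LT}.)
\medskip

The proof in \cite{A2} has three stages. First, series of blocks and two
successive imbeddings of Marcinkiewicz spaces show that unconditionality forces
$X$ to contain the separable part of the Orlicz space generated by
$e^{u^2}-1$. Next, an inequality for mixed norms gives the equivalence to the
basis of $l_2$. Finally, $H\subset X$ comes from the theorem of \cite{A1}, an
analogue of the Rodin--Semenov theorem \cite{RS}, whose proof uses the central
limit theorem and the second associate space. Astashkin and Lykov extended the
result to sparse chaos of any order \cite{AL1}, and later treated fractional
chaos \cite{AL2}. In \cite{AL2} the first stage becomes an induction along a
scale of Lorentz spaces, again followed by the mixed norm inequality.

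Here one inequality replaces all three stages. Put
$$
h_n(t)\;=\;\min\{n,\,\ln(1/t)\}\qquad(0<t\le1).
$$
Up to constants, the normalized chaos in $n$ variables with equal coefficients
has rearrangement at least $h_n$, and after a suitable change of signs it has
rearrangement at most $\sqrt{h_n}$. So unconditionality bounds $\|h_n\|_X$ in
terms of $\|\sqrt{h_n}\|_X$, which forces $\sup_n\|h_n\|_X<\infty$. This gives
$H\subset X$ directly.

The comparison of equal signs with random signs is taken from \cite{A1,A2}, and
a truncated logarithmic majorant also occurs in the proof of
\cite[Theorem~1]{AL2}. The new step is to estimate both polynomials through the
same bounded function $h_n$ and to absorb its norm in $X$ itself, so that no
intermediate space is needed. Apart from the general facts above, the only
result we quote is Khintchine's inequality \cite[Chapter~1]{AB},
$$
\Big\|\sum_i b_ir_i\Big\|_p\;\le\;\sqrt p\,\Big(\sum_i b_i^2\Big)^{1/2}
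\qquad(p\ge2),
\leqno{(2)}
$$
and it is used only for the easy implication.

\section{Rademacher chaos as a sequence in $H$ and $L_1$}

The next estimates are classical (see Bonami \cite{B}). For completeness we
include the standard proof, following \cite{A1} for the upper bound.
\medskip

{\bf Proposition 1.} {\it If $x=\sn a_{i,j}r_ir_j$ and $\sn a_{i,j}^2=1$, then
$\|x\|_{L_M}\le 4e$ and $\|x\|_1\ge 1/64$.}
\medskip

{\it Proof.} Set $a_{j,i}=a_{i,j}$, and for $D\subset\{1,\ldots,n\}$ let
$x_D=\sum_{i\in D}r_if_i$, where $f_i=\sum_{j\notin D}a_{i,j}r_j$. Let $p\ge2$.
Apply (2) in the variables $r_i$ $(i\in D)$, then the triangle inequality in
$L_{p/2}$, and then (2) again:
$$
\|x_D\|_p^2\;\le\;p\,\Big\|\sum_{i\in D}f_i^2\Big\|_{p/2}
\;\le\;p\sum_{i\in D}\|f_i\|_p^2\;\le\;p^2.
$$
Each pair $i<j$ is separated by half of the sets $D$, so $x$ is the average of
the functions $2x_D$. Hence $\|x\|_p\le2p$. This holds for $p=1$ too, since
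$\|x\|_2=1$. As $p^p\le e^pp!$, we obtain
$$
\int_0^1\big(e^{|x|/(4e)}-1\big)\,d\mu\;\le\;
\sum_{p=1}^\infty\frac{p^p}{(2e)^pp!}\;\le\;1.
$$
Finally, H\"older's inequality gives
$1=\|x\|_2^3\le\|x\|_1\|x\|_4^2\le64\|x\|_1$.
\qed

\section{Rademacher chaos as an unconditional system}

{\bf Theorem 1} (Astashkin \cite[Theorem 2]{A2}). {\it For every s.s. $X$ on
$[0,1]$, these three conditions are equivalent:
\smallskip

$1)$ there is $C>0$ such that, for all real $(a_{i,j})_{i<j}\in l_2$,
$$
C^{-1}\Big(\sum_{i<j}a_{i,j}^2\Big)^{1/2}\;\le\;
\Big\|\sum_{i<j}a_{i,j}r_ir_j\Big\|_X\;\le\;
C\Big(\sum_{i<j}a_{i,j}^2\Big)^{1/2};
\leqno{(3)}
$$

$2)$ $H$ is continuously imbedded in $X$;
\smallskip

$3)$ $\ch$ is an unconditional basic sequence in $X$.}
\medskip

For $n\ge2$ and an arrangement of signs $\theta=(\theta_{i,j})$, consider
$$
s_n=\frac1{\sqrt n}\sum_{i=1}^nr_i,\qquad
y_n=\frac1n\sn r_ir_j,\qquad
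z_{n,\theta}=\frac1n\sn\theta_{i,j}r_ir_j.
$$
Thus $s_n^2=1+2y_n$. We need a lower bound for $s_n$ and an upper bound for
$z_{n,\theta}$. Up to constants, the first is a special case of
Montgomery-Smith's estimate \cite{MS}. We prove it by Cram\'er's change of
measure.
\medskip

{\bf Lemma 1.} {\it For every $n$ we have $\sqrt{h_n}\le s_n^*+3$.}
\medskip

{\it Proof.} Fix $t$ with $\sqrt{h_n(t)}>3$ and put $u=\sqrt{h_n(t)}-1$, so that
$2<u<\sqrt n$. The product $R=\prod_{i=1}^n(1+ur_i/\sqrt n)$ is a probability
density. With respect to $R\,d\mu$, the signs $r_1,\ldots,r_n$ are independent
with mean $u/\sqrt n$, so $s_n$ has mean $u$ and variance at most $1$. For
$F=\{s_n\ge u-2\}$, the Chebyshev and Cauchy--Schwarz inequalities give
$$
\frac9{16}\;\le\;\Big(\int_FR\,d\mu\Big)^2\;\le\;\mu(F)\int_0^1R^2\,d\mu
\;=\;\mu(F)\Big(1+\frac{u^2}n\Big)^n\;\le\;\mu(F)\,e^{u^2}.
$$
Hence $\mu(F)>e^{-(u+1)^2}=e^{-h_n(t)}\ge t$, and so $s_n^*(t)\ge u-2$.
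\qed
\medskip

For any bounded $w\ge0$ we have $te^{w^*(t)}\le\int_0^1e^w\,d\mu$, that is,
$$
w^*(t)\;\le\;\ln\int_0^1e^w\,d\mu\;+\;\ln(1/t).
\leqno{(4)}
$$
We combine this with averaging over signs, which also underlies
\cite[Proposition~1]{A2}.
\medskip

{\bf Lemma 2.} {\it For every $n\ge 2$ there is $\theta$ such that
$(z_{n,\theta}^*)^2\le1+2h_n$.}
\medskip

{\it Proof.} Choose $\theta$ uniformly at random, and let $g$ be an independent
standard Gaussian variable. Since $\E_ge^{gv}=e^{v^2/2}\ge\cosh v$ for real
$v$, we have, for almost every $t$,
$$
\E_\theta\,e^{z_{n,\theta}(t)^2/2}=\E_g\E_\theta\,e^{gz_{n,\theta}(t)}
=\E_g\big(\cosh(g/n)\big)^{n(n-1)/2}\le\E_g\,e^{g^2/4}=\sqrt2.
$$
Integrating in $t$, we find $\theta$ for which $w=z_{n,\theta}^2/2$ satisfies
$\int_0^1e^w\,d\mu\le\sqrt2$. Being a function of $r_1,\ldots,r_n$, $w$ attains
its maximum on a set of measure at least $2^{-n}>e^{-n}$. Thus
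$w^*(t)=w^*(\max\{t,e^{-n}\})$, and (4) yields
$w^*\le\ln\sqrt2+h_n\le\frac12+h_n$.
\qed
\medskip

{\it Proof of Theorem 1.} $3)\Rightarrow2)$. Let $K$ be the constant in (1).
Fix $n\ge2$ and take $z=z_{n,\theta}$ from Lemma 2. By Lemma 1,
$h_n\le18+2(s_n^*)^2$. Now use, in turn, the identity $s_n^2=1+2y_n$,
unconditionality, the pointwise inequality $4K|z|\le16K^2+z^2/4$, and Lemma 2:
$$
\begin{aligned}
\|h_n\|_X\;&\le\;20+4\|y_n\|_X\;\le\;20+4K\|z\|_X\\
&\le\;20+16K^2+\tfrac14\|z^2\|_X\;\le\;21+16K^2+\tfrac12\|h_n\|_X.
\end{aligned}
\leqno{(5)}
$$
The function $h_n$ is bounded, so its norm is finite. Therefore
$$
\|h_n\|_X\;\le\;42+32K^2\qquad\mbox{for all }n\ge2.
$$

If $x\in L_\infty$ and $\|x\|_{L_M}\le1$, then $x^*(t)\le\ln2+\ln(1/t)$ by (4).
Hence $x^*\le1+h_n$ as soon as $n\ge\|x\|_\infty$. By homogeneity,
$$
\|x\|_X\;\le\;(43+32K^2)\,\|x\|_{L_M}\qquad(x\in L_\infty).
\leqno{(6)}
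$$
A sequence of bounded functions converging in $L_M$ to $x\in H$ is therefore
Cauchy in $X$. Its limit in $X$ is $x$, because both spaces imbed continuously
in $L_1$. So $H\subset X$, and (6) holds on $H$.
\smallskip

$2)\Rightarrow1)$. Since $H\subset X\subset L_1$, Proposition 1 gives (3) for
finite sums. Consequently, for $(a_{i,j})\in l_2$ the series converges in $X$,
in any order, and (3) passes to the limit.
\smallskip

$1)\Rightarrow3)$. Inequalities (3) give (1) with $K=C^2$.
\qed
\medskip

{\bf Remark 1.} The proof uses unconditionality for only one pair of
polynomials for each $n$. It also gives explicit constants: by (6) and
Proposition 1, if the chaos is unconditional in $X$ with constant $K$ and
$\|1\|_X=1$, then the right-hand inequality in (3) holds with
$C=4e(43+32K^2)$.

\end{document}
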